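\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\pr}{\noindent{\em Proof:\ }}
\newcommand{\qed}{\hspace*{\fill}\rule{5pt}{5pt}\par\medskip}
\newcommand{\x}{\times}
\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\ib}{{\bar\iota}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\bullet}
\newcommand{\dm}{\diamond}
\newcommand{\ac}{\triangleleft}
\newcommand{\ru}{\rightharpoonup}
\newcommand{\di}{_{(1)}}
\newcommand{\dii}{_{(2)}}
\newcommand{\ui}{^{(1)}}
\newcommand{\uii}{^{(2)}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
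\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf A Short Proof of the Hopf Algebroid Symmetry\\
of Depth 2 Frobenius 1-Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"ohm and Szlach\'anyi showed that a Frobenius 1-morphism $\io$ of depth 2
determines a dual pair of Hopf algebroids, and that the Hopf algebroids so
obtained are exactly those with a two sided non-degenerate integral. We give a
short proof of this theorem in its full generality. The depth 2 condition
enters through one lemma of Yoneda type, after which the Hopf algebroid axioms
are read off from the relations of the Frobenius algebra $\io\x\ib$. The
converse is obtained by evaluating module maps on the unit element.
\end{abstract}

\section{Introduction}

An irreducible subfactor of finite index and {\em depth 2} (D2) comes from an
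action of a finite dimensional Hopf algebra \cite{Szy,Lo}. Without
irreducibility one meets weak Hopf algebras \cite{NV}, and for D2 extensions of
rings one meets bialgebroids \cite{KSz}. In \cite{Sz} the extension was
replaced by a 1-morphism $\io$, with a dual $\ib$, in an additive bicategory.
For the Hopf algebra case of this abstract problem see \cite{Mu} and, without
semisimplicity, \cite{GP}.

If the dual is two sided then $\io$ is called {\em Frobenius}. For such
1-morphisms the problem was solved by B\"ohm and Szlach\'anyi. Their result
(Theorems 3.6, 3.8, 3.10 and 3.14 of \cite{BSz}) has three parts.

\smallskip
i) If $\io$ is a D2 Frobenius 1-morphism in an additive bicategory, then the
rings $A=\End(\io\x\ib)$ and $B=\End(\ib\x\io)$ carry Hopf algebroid structures
$\cA$ and $\cB$ with two sided non-degenerate integrals.

ii) $\cB$ is strictly isomorphic to the dual of $\cA$.

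iii) Every Hopf algebroid with a two sided non-degenerate integral is strictly
isomorphic to the Hopf algebroid $\cA$ of some such $\io$.
\smallskip

The proof in \cite{BSz} develops convolution products and Fourier
transformations, shows that $A$ is a Frobenius extension of $\End\io$, writes
the coproducts in terms of a D2 quasi-basis, and checks the axioms on these
formulae. For iii) it builds a convolution algebra and a bicategory of internal
bimodules. A second route, due to Szlach\'anyi \cite{DA}, axiomatizes the two
products of $A$ and goes through the theory of distributive Frobenius double
algebras, with four base rings and four comultiplications.

In this paper we prove i)--iii) without either apparatus. The 1-morphism
$Q=\io\x\ib$ is a Frobenius algebra $(Q,m,\eta,\delta,\eps)$, and the coproducts
and counits of $A=\End Q$ are {\em defined} by
\begin{equation}\label{def}
m(a\di\x a\dii)=am,\qquad \pi_L(a)=a\eta,\qquad
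(a\ui\x a\uii)\delta=\delta a,\qquad \pi_R(a)=\eps a .
\end{equation}
These equations never have to be solved. Lemma \ref{glue} identifies the tensor
powers of $A$ that occur in the axioms, including those mixing the two base
rings, with groups of 2-morphisms between powers of $Q$. Then coassociativity
becomes the associativity of $m$, the compatibility of the two coproducts
becomes the Frobenius relation, and the non-degeneracy of the integral
$\eta\eps$ becomes the self-duality of $Q$. Part ii) comes from the single
identity (\ref{key}) and its mirror image. For iii) we write down one pairing on
the regular module, and use that a module map out of the regular module is
determined by its value at $1$. The Hopf algebroids we obtain are the same as
those of \cite{BSz}, see Remark \ref{same}.

Several ingredients are borrowed. The left bialgebroid on $A$ is due to
\cite{Sz}. For ring extensions, the case $X=Q$, $Y=I$ of Lemma \ref{glue} is
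Proposition 3.11 of \cite{KSz}, and both the equations (\ref{def}) and the
description of the antipode as a transposition are in Section 3 of \cite{HGD}.
This is the closest precursor of our approach. Formula (\ref{meas}) is a form of
the distributive law of \cite{DA}, and our pairing of $A$ with $B$ is of the kind
used for subfactors \cite{Szy,NV}. The use of the regular module in iii) comes
from \cite{Mu,BSz}, and the Appendix adapts the Eilenberg--Moore construction of
\cite{St,La}. Our contribution is the way in which the axioms, the integral, the
duality and the converse are deduced from (\ref{def}).

Section \ref{preli} collects the definitions and the two basic facts about Hopf
algebroids that we quote. Subsection \ref{frob} uses the Frobenius property
only. Parts i) and ii) are proven in Subsection \ref{d2}, and part iii) in
Subsection \ref{inv}, with the help of a 2-category constructed in the Appendix.
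No result of \cite{BSz} is used.

Rings are associative and have a unit. Summation is implicit in Sweedler's
notation.

\section{Preliminaries: Hopf algebroids, integrals and duals}\label{preli}

We use the definitions of \cite{HGD,BSz}.

\begin{defi}\rm
A {\em left bialgebroid} $\cA_L=(A,L,s_L,t_L,\gamma_L,\pi_L)$ is given by ring
homomorphisms $s_L:L\to A$ and $t_L:L^{op}\to A$ with commuting images, and by a
comonoid structure $\gamma_L(a)=a\di\ot a\dii\in A\ot_LA$, $\pi_L:A\to L$ on the
$L$-bimodule $A$, where $l\cdot a\cdot l'=s_L(l)t_L(l')a$. One requires that
\begin{gather}
a\di t_L(l)\ot a\dii=a\di\ot a\dii s_L(l),\label{tak}\\
\gamma_L(1)=1\ot1,\qquad \gamma_L(aa')=a\di a'\di\ot a\dii a'\dii,\label{mult}\\
\pi_L(1)=1,\qquad
\pi_L(a\,s_L\pi_L(a'))=\pi_L(aa')=\pi_L(a\,t_L\pi_L(a')).\label{cou}
\end{gather}
We call $\cA_R=(A,R,s_R,t_R,\gamma_R,\pi_R)$ a {\em right bialgebroid} if
$\cA_R^{op}=(A^{op},R,t_R,s_R,\gamma_R,\pi_R)$ is a left one. In this case
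$r\cdot a\cdot r'=as_R(r')t_R(r)$, and we write
$\gamma_R(a)=a\ui\ot a\uii\in A\ot_RA$.
\end{defi}

Tensor products of copies of $A$ over $L$ or $R$ always refer to these two
bimodule structures. An {\em isomorphism} of bialgebroids is a pair of
isomorphisms, of the total rings and of the base rings, preserving the four
structure maps.

\begin{defi}\label{hgd}\rm
A {\em Hopf algebroid} $\cA=(\cA_L,\cA_R,S)$ is a left and a right bialgebroid on
one ring $A$, with $R\cong L^{op}$, and an additive bijection $S:A\to A$, such
that
\begin{itemize}
\item[i)] $s_L(L)=t_R(R)$ and $t_L(L)=s_R(R)$;
\item[ii)] $(\gamma_R\ot\id)\gamma_L=(\id\ot\gamma_L)\gamma_R$ and
$(\gamma_L\ot\id)\gamma_R=(\id\ot\gamma_R)\gamma_L$;
\item[iii)] $S(t_L(l)at_L(l'))=s_L(l')S(a)s_L(l)$ and
$S(t_R(r)at_R(r'))=s_R(r')S(a)s_R(r)$;
\item[iv)] $S(a\di)a\dii=s_R\pi_R(a)$ and $a\ui S(a\uii)=s_L\pi_L(a)$.
\end{itemize}
A {\em strict isomorphism} of Hopf algebroids is an isomorphism of their left
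bialgebroids that commutes with the antipodes.
\end{defi}

\begin{defi}\label{int}\rm
An element $i\in A$ is a {\em two sided integral} if $ai=s_L\pi_L(a)\,i$ and
$ia=i\,s_R\pi_R(a)$ for all $a\in A$. Let $A^*$ and ${}^*\!A$ consist of the right
and of the left $R$-linear maps $A\to R$, respectively, and put
$\phi\ru a=\phi(a\ui)\cdot a\uii$ for $\phi\in A^*$. We call $i$
{\em non-degenerate as a left integral} if
\[
i_R:A^*\to A,\quad \phi\mapsto\phi\ru i\qquad\mbox{and}\qquad
{}_Ri:{}^*\!A\to A,\quad \psi\mapsto i\ui\cdot\psi(i\uii)
\]
are bijective. It is {\em non-degenerate as a right integral} if the two maps
formed in the same way from $L$ and $\gamma_L$ are bijective. It is
{\em non-degenerate} if both conditions hold. (Either one suffices, see Remark
\ref{either}.)
\end{defi}

For a two sided non-degenerate integral $i$, the {\em dual} Hopf algebroid
$\cA^*_i$ has the total ring $A^*$, with product
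$(\phi\phi')(a)=\phi(\phi'\ru a)$ and unit $\pi_R$. Its left bialgebroid structure
over $R$ and its antipode are
\begin{equation}\label{dual}
\begin{gathered}
s^*_L(r)=r\pi_R(-),\qquad t^*_L(r)=\pi_R(s_R(r)\,-),\qquad \pi^*_L(\phi)=\phi(1),\\
\gamma^*_L(\phi)=\phi(i\ui\,-)\ot i_R^{-1}(i\uii),\qquad S^*=i_R^{-1}S\,i_R .
\end{gathered}
\end{equation}
These are all the data that a strict isomorphism has to preserve.

\medskip
Two standard facts will be needed, in Subsection \ref{inv} only.

\smallskip
(A) \cite{Sch,Sz} The right modules over a right bialgebroid with total ring $H$
form a monoidal category $\cM_H$. A module is an $R$-bimodule by
$r\cdot x\cdot r'=xs_R(r')t_R(r)$. The product is $\ot_R$, with
$(x\ot y)h=xh\ui\ot yh\uii$, and the unit is $R$, with
$r\ac h=\pi_R(s_R(r)h)$. The coherence isomorphisms are those of bimodules, and
$(H,\gamma_R,\pi_R)$ is a comonoid in $\cM_H$.

\smallskip
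(B) \cite[Proposition 4.3]{HGD} In a Hopf algebroid, $S$ and
$\nu=\pi_Rs_L:L\to R$ are anti-isomorphisms of rings, and
\[
Ss_L=s_R\nu,\qquad St_L=t_R\nu,\qquad \pi_RS=\nu\pi_L,\qquad
\gamma_RS(a)=S(a\dii)\ot S(a\di).
\]
So each of the two bialgebroids is determined by the other one and $S$. In
particular, an isomorphism of the {\em right} bialgebroids that commutes with the
antipodes gives a strict isomorphism, with the same map of total rings.

\section{The symmetry of a D2 Frobenius 1-morphism}

\subsection{Some Frobenius calculus}\label{frob}

Let $\cC$ be an additive bicategory: the 2-morphisms $X\to Y$ form an Abelian
group $[X,Y]$, both compositions are biadditive, and finite direct sums of
parallel 1-morphisms exist. By the coherence theorem \cite{MP} we suppress the
associativity and unit constraints. Horizontal composition is written $\x$.
Vertical composition is written as juxtaposition, and {\em binds more strongly
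than all other operations}. A 1-morphism also denotes its identity 2-morphism,
$I$ denotes any unit 1-morphism, and $\End X=[X,X]$.

A Frobenius 1-morphism $\io$ comes with a 1-morphism $\ib$ and, writing
$Q=\io\x\ib$ and $\bar Q=\ib\x\io$, with 2-morphisms $\eta\in[I,Q]$,
$\eps\in[Q,I]$, $\bar\eta\in[I,\bar Q]$, $\bar\eps\in[\bar Q,I]$ such that
\begin{equation}\label{rig}
(\io\x\bar\eps)(\eta\x\io)=\io=(\eps\x\io)(\io\x\bar\eta),\qquad
(\ib\x\eps)(\bar\eta\x\ib)=\ib=(\bar\eps\x\ib)(\ib\x\eta).
\end{equation}
In \cite{BSz} they are called $\mathrm{coev}_L$, $\mathrm{ev}_R$,
$\mathrm{coev}_R$, $\mathrm{ev}_L$, in this order. Put $A=\End Q$ and
$B=\End\bar Q$. The relations (\ref{rig}) are invariant under three operations,
which may therefore be applied to anything we prove:
\begin{itemize}
\item the {\em exchange} of barred and unbarred symbols, which interchanges $A$
and $B$;
\item the {\em reflection}, which reverses the vertical composition, with
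$\eta\leftrightarrow\eps$ and $\bar\eta\leftrightarrow\bar\eps$;
\item the {\em half turn}, which reverses both compositions, with
$\eta\leftrightarrow\bar\eps$ and $\eps\leftrightarrow\bar\eta$.
\end{itemize}

Let $m=\io\x\bar\eps\x\ib$ and $\delta=\io\x\bar\eta\x\ib$. By (\ref{rig}) and the
interchange law, $(Q,m,\eta)$ is a monoid, $(Q,\delta,\eps)$ is a comonoid, and
\begin{equation}\label{F}
(m\x Q)(Q\x\delta)=\delta m=(Q\x m)(\delta\x Q).
\end{equation}
Hence $\beta=\eps m$ and $\kappa=\delta\eta$ make $Q$ self-dual:
\begin{equation}\label{Z}
(Q\x\beta)(\kappa\x Q)=Q=(\beta\x Q)(Q\x\kappa).
\end{equation}

The following two products are reflections of each other. Here $X,X',Y$ are
1-morphisms parallel to $Q$, and mostly $Y=I$.
\begin{align*}
f\bu g&=(Y\x m)(f\x g) &&\mbox{for } f\in[X,Y\x Q],\ g\in[X',Q],\\
f\dm g&=(f\x g)(Y\x\delta) &&\mbox{for } f\in[Y\x Q,X],\ g\in[Q,X'].
\end{align*}
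They are associative, with units $\eta$ and $\eps$. The base rings will be
$L=([I,Q],\bu)$ and $R=([Q,I],\dm)$, with
\begin{align*}
s_L(l)&=l\bu Q, & t_L(l)&=Q\bu l, & \pi_L(a)&=a\eta,\\
t_R(r)&=r\dm Q, & s_R(r)&=Q\dm r, & \pi_R(a)&=\eps a .
\end{align*}
The second line is the reflection of the first. For $f\in[X,Q]$ we have
\begin{equation}\label{st}
s_L(l)f=l\bu f,\qquad t_L(l)f=f\bu l,\qquad\mbox{in particular}\quad
s_L(l)\eta=l=t_L(l)\eta .
\end{equation}
So $s_L:L\to A$ and $t_L:L^{op}\to A$ are injective ring homomorphisms with
commuting images, and $l\cdot a\cdot l'=l\bu a\bu l'$. By reflection the same
holds for $s_R$ and $t_R$, with $r\cdot a\cdot r'=r\dm a\dm r'$.

By (\ref{rig}) we have the adjunction bijections
\begin{align*}
[X,Y\x Q]&\to[X\x\io,Y\x\io], & f&\mapsto f^\flat=(Y\x\io\x\bar\eps)(f\x\io),\\
R&\to\End\ib, & r&\mapsto r^\sharp=(\ib\x r)(\bar\eta\x\ib).
\end{align*}
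Inserting the definitions of $m$ and $\delta$ gives
\begin{equation}\label{mate}
(f\bu g)^\flat=f^\flat(X\x g^\flat),\qquad s_L(l)=l^\flat\x\ib,\qquad
s_R(r)=\io\x r^\sharp .
\end{equation}
Thus $L\cong\End\io$ and $R\cong\End\ib$ as rings. The last two formulae and their
reflections show that
\begin{equation}\label{base}
s_L(L)=(\End\io)\x\ib=t_R(R),\qquad s_R(R)=\io\x(\End\ib)=t_L(L),
\end{equation}
whence also $R\cong L^{op}$.

The antipode will be the transposition with respect to the duality (\ref{Z}),
that is the ring anti-automorphism of $A$ given by
\[
S(a)=(Q\x\beta)(Q\x a\x Q)(\kappa\x Q),\qquad
S^{-1}(a)=(\beta\x Q)(Q\x a\x Q)(Q\x\kappa).
\]
By (\ref{Z}), an element $a\in A$ is determined by $\beta(Q\x a)$, and also by
$(a\x Q)\kappa$. Moreover
\begin{equation}\label{S}
\beta(Q\x S(a))=\beta(a\x Q),\qquad (S(a)\x Q)\kappa=(Q\x a)\kappa .
\end{equation}
Compose the first equation of (\ref{F}) with $l\x\eta$ and the second with
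$\eta\x l$. The result and its reflection read
\begin{equation}\label{bend}
(s_L(l)\x Q)\kappa=\delta l=(Q\x t_L(l))\kappa,\qquad
\beta(t_R(r)\x Q)=rm=\beta(Q\x s_R(r)).
\end{equation}
Comparing with (\ref{S}) we get
\begin{equation}\label{St}
St_L=s_L,\qquad St_R=s_R .
\end{equation}

Finally, define $G:B\to A$ by
\[
G(b)=(\eps\x Q)(\io\x b\x\ib)(Q\x\eta),
\]
and let $\bar G:A\to B$ and $S_B:B\to B$ arise from $G$ and $S$ by exchange. Since
$\io\x\bar G(a)\x\ib=(m\x Q)(Q\x a\x Q)(Q\x\delta)$, we have $G\bar G=S^{-1}$, and by
exchange $\bar GG=S_B^{-1}$. Therefore
\begin{equation}\label{G}
G\mbox{ is bijective}\qquad\mbox{and}\qquad SG=GS_B .
\end{equation}

\subsection{Adding the depth 2 condition}\label{d2}

The 1-morphism $\io$ is {\em left D2} if $\io\x\ib\x\io$ is a direct summand of a
finite direct sum of copies of $\io$. That is, $\sum_jq_jp_j=Q\x\io$ for finitely
many $p_j\in[Q\x\io,\io]$ and $q_j\in[\io,Q\x\io]$. It is {\em D2} if both $\io$ and
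$\ib$ are left D2. For a Frobenius 1-morphism one condition implies the other,
because $\ib$ and $\ib\x\io\x\ib$ are duals of $\io$ and $\io\x\ib\x\io$, and
transposition is additive and reverses the vertical composition.

In this subsection $\io$ is D2. This hypothesis is preserved by exchange,
reflection and half turn, and it is used only through the next lemma.

\begin{lemma}\label{glue}
For all $X$ and $Y$ parallel to $Q$, the map
\[
[X,Y\x Q]\ot_LA\to[X\x Q,Y\x Q],\qquad f\ot a\mapsto f\bu a
\]
is bijective. Here $L$ acts on both factors by $\bu$.
\end{lemma}

\pr By (\ref{mate}), the bijections $\flat$ turn this map into the case
$Z=Q\x\io$ of
\[
[X\x\io,Y\x\io]\ot_{\End\io}[Z,\io]\to[X\x Z,Y\x\io],\qquad p\ot q\mapsto p(X\x q).
\]
This is a natural transformation between additive functors of $Z$, and it is
bijective for $Z=\io$. So it is bijective for every direct summand of a finite
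direct sum of copies of $\io$. \qed

In particular, $\bu$ identifies $A\ot_LA$ with $[Q\x Q,Q]$, and $A\ot_LA\ot_LA$ with
$[Q\x Q\x Q,Q]$. By reflection, $\dm$ identifies $A\ot_RA$ with $[Q,Q\x Q]$. Hence
there are unique maps $\gamma_L$ and $\gamma_R$ satisfying (\ref{def}), that is
\[
a\di\bu a\dii=am,\qquad a\ui\dm a\uii=\delta a .
\]

\begin{theorem}\label{hopf}
With the above structure maps and the antipode $S$, the ring $A$ is a Hopf
algebroid $\cA$.
\end{theorem}

\pr {\em The bialgebroids.} By (\ref{st}), $a\mapsto am$ and $a\mapsto a\eta$ are
$L$-bimodule maps, so $\gamma_L$ and $\pi_L$ are. Composing the definition of
$\gamma_L$ with $f\x g$ gives
\begin{equation}\label{meas}
a\di f\bu a\dii g=a(f\bu g)\qquad\mbox{for } f\in[X,Q],\ g\in[X',Q].
\end{equation}
We apply this to the evident equalities
\[
m\bu Q=Q\bu m,\qquad \eta\bu Q=Q=Q\bu\eta,\qquad
t_L(l)\bu Q=Q\bu s_L(l),\qquad a'\di\bu a'\dii=a'm,
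\]
and obtain
\begin{gather*}
a\di m\bu a\dii=a\di\bu a\dii m,\qquad a\di\eta\bu a\dii=a=a\di\bu a\dii\eta,\\
a\di t_L(l)\bu a\dii=a\di\bu a\dii s_L(l),\qquad a\di a'\di\bu a\dii a'\dii=aa'm .
\end{gather*}
By Lemma \ref{glue} these are coassociativity, counitality, (\ref{tak}) and
multiplicativity. Also $\gamma_L(1)=1\ot1$, since $Q\bu Q=m$, and (\ref{cou})
follows from $s_L(a'\eta)\eta=a'\eta=t_L(a'\eta)\eta$. So $\cA_L$ is a left
bialgebroid. By reflection, $\cA_R$ is a right bialgebroid.

{\em Axioms i) and iii)} of Definition \ref{hgd} follow from (\ref{base}) and
(\ref{St}), as $S$ is an anti-automorphism.

{\em Axiom ii).} The bijection $\dm:A\ot_RA\to[Q,Q\x Q]$ is right $L$-linear, since
$(x\dm y)\bu l=x\dm t_L(l)y$. So by Lemma \ref{glue} with $X=Y=Q$, the map
\[
A\ot_RA\ot_LA\to\End(Q\x Q),\qquad
x\ot y\ot z\mapsto(x\dm y)\bu z=(Q\x m)(x\x y\x z)(\delta\x Q)
\]
is bijective. By (\ref{F}), it sends $(\gamma_R\ot\id)\gamma_L(a)$ and
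$(\id\ot\gamma_L)\gamma_R(a)$, respectively, to
\begin{align*}
(Q\x m)(\delta a\di\x a\dii)&=\delta m(a\di\x a\dii)=\delta am,\\
(a\ui\x a\uii m)(\delta\x Q)&=(a\ui\x a\uii)\delta m=\delta am .
\end{align*}
This proves the first equation of ii). The second one is its reflection.

{\em Axiom iv).} By (\ref{S}), (\ref{def}) and (\ref{bend}),
\begin{align*}
\beta(Q\x S(a\di)a\dii)&=\beta(a\di\x a\dii)=\eps am=\beta(Q\x s_R\pi_R(a)),\\
(a\ui S(a\uii)\x Q)\kappa&=(a\ui\x a\uii)\kappa=\delta a\eta=(s_L\pi_L(a)\x Q)\kappa ,
\end{align*}
and (\ref{Z}) allows us to remove $\beta$ and $\kappa$. \qed

\begin{theorem}\label{integral}
The element $i=\eta\eps$ of $\cA$ is a two sided integral, and it is
non-degenerate.
\end{theorem}

\pr Since $i$ is fixed by the reflection, it suffices to treat it as a left
integral. By (\ref{st}), $ai=a\eta\eps=s_L(a\eta)\eta\eps=s_L\pi_L(a)\,i$.

The formula $(x|y)=\beta(x\dm y)$ defines an $R$-bimodule map $A\ot_RA\to R$. As
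$i\ui\dm i\uii=\delta i=\kappa\eps$, the relations (\ref{Z}) give
\begin{equation}\label{db}
(x|i\ui)\cdot i\uii=(\beta\x Q)(x\dm\kappa\eps)=x,\qquad
i\ui\cdot(i\uii|x)=(Q\x\beta)(\kappa\eps\dm x)=x .
\end{equation}
The first equation says that $i_R$ sends $(x|-)$ to $x$. The second one gives
$(i_R(\phi)|x)=\phi(i\ui\cdot(i\uii|x))=\phi(x)$. Hence $i_R$ has the inverse
$x\mapsto(x|-)$. With the roles of the two equations interchanged, ${}_Ri$ has the
inverse $x\mapsto(-|x)$. \qed

By exchange, $B$ is also a Hopf algebroid $\cB$ with a two sided non-degenerate
integral. We identify its left base ring $[I,\bar Q]$ with $\End\ib$ by the
exchanged map $\flat$, and $R$ with $\End\ib$ by $\sharp$. The half turn
interchanges these two identifications. It takes $s_R$, $t_R$, $\pi_R$ and
$a\ui\ot a\uii$ to $s^B_L$, $t^B_L$, $\pi^B_L$ and $b\dii\ot b\di$.

\begin{theorem}\label{duality}
There is a strict isomorphism $\cB\to\cA^*_i$ which is the identity on the base
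ring $R$.
\end{theorem}

\pr Put $W=\ib\x\io\x\ib$, $u=\bar\eta\x\ib\in[\ib,W]$ and $v=\ib\x\eps\in[W,\ib]$.
Both rings act on $W$: in a vertical product with $u$ or $v$, we let $a\in A$
stand for $\ib\x a$ and $b\in B$ for $b\x\ib$. Define
\[
\pair ba=vbau\in R,\qquad \alpha(b)=\pair b- .
\]
Note that $s_R(r)$ acts as $\bar Q\x r$, so it commutes with $B$, and that
$s^B_L(r)$ acts as $r\x Q$. We have
$(u\x Q)u=\bar\eta\x\bar\eta\x\ib=(\ib\x\delta)u$, and
\begin{equation}\label{legs}
\begin{aligned}
vau&=\pi_R(a), &\qquad s_R(r)u&=ur, &\qquad t_R(r)u&=s^B_L(r)u,\\
vbu&=\pi^B_L(b), & vs^B_L(r)&=rv, & vt^B_L(r)&=vs_R(r).
\end{aligned}
\end{equation}
Indeed, the first two equations are immediate. For the third, write
$r=f^\sharp=(\ib\x f)u$. Then
$t_R(r)u=(\ib\x f\x Q)(\ib\x\delta)u=(\ib\x f\x Q)(u\x Q)u=(r\x Q)u$. The second line
is the half turn of the first. By (\ref{legs}), $\alpha(b)$ lies in $A^*$, and
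\begin{equation}\label{al}
\alpha(1)=\pi_R,\quad \pair b1=\pi^B_L(b),\quad
\pair{s^B_L(r)b}a=r\pair ba,\quad \pair{t^B_L(r)b}a=\pair b{s_R(r)a}.
\end{equation}
So $\alpha$ preserves the unit, the counit, the source and the target.

The rest follows from the identity
\begin{equation}\label{key}
bau=a\uii\,t_R(\pair b{a\ui})\,u=(\alpha(b)\ru a)u .
\end{equation}
To prove it, use (\ref{legs}) and (\ref{def}) to write the middle term as
\[
(\pair b{a\ui}\x a\uii)u=(vb\x Q)(\ib\x a\ui\x a\uii)(u\x Q)u
=(vb\x Q)(\ib\x\delta)\,au .
\]
Since $\ib\x\delta=\bar Q\x u$, the interchange law gives
$(vb\x Q)(\ib\x\delta)=(v\x Q)(\ib\x\delta)(b\x\ib)=b\x\ib$. This proves (\ref{key}).

{\em Product.} Composing (\ref{key}) with $vb'$ gives
$\alpha(b'b)=\alpha(b')\alpha(b)$.

{\em Bijectivity and antipode.} Every $a\in A$ is recovered from $au$ as
$a=(\eps\x Q)(\io\x au)$. Since $iu=\ib\x\eta$, the case $a=i$ of (\ref{key}) thus
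says that $i_R\,\alpha=G$. By (\ref{G}) and Theorem \ref{integral}, $\alpha$ is
bijective and $S^*\alpha=\alpha S_B$.

{\em Coproduct.} We now know that $\alpha$ is an isomorphism of $R$-bimodules, and
by (\ref{al}) that $r\cdot\phi=r\phi(-)$ in $A^*$. The half turn of (\ref{key}) is
$vba=v\,t^B_L(\pair{b\dii}a)\,b\di$. It shows that
$\alpha(b)(a\,-)=\alpha(b\di)\cdot\pair{b\dii}a$. So by (\ref{dual}) and (\ref{db}),
\[
\gamma^*_L\alpha(b)=\alpha(b\di)\ot\pair{b\dii}{i\ui}\,(i\uii|-)
=\alpha(b\di)\ot\pair{b\dii}{i\ui\cdot(i\uii|-)}=\alpha(b\di)\ot\alpha(b\dii).
\]
Thus $\alpha$ preserves all the data in (\ref{dual}). \qed

\begin{rem}\label{same}\rm
Although the proofs do not need it, let us check that $\cA$ is the Hopf algebroid
of \cite{BSz}. Under $\flat$ and $\sharp$ the sources, targets and counits are
those written there. The maps $G^{-1}$ and $\bar G$ are the Fourier
transformations $\mathcal F$ and $\dot{\mathcal F}$ of \cite{BSz}, so the antipodes
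agree. The coproducts of \cite{BSz} are $\sum_jS^{-1}(y_j)\ot x_j*a$ and
$\sum_jS(x_j)\ot y_j*a$. Here $x*a=m(x\x a)\delta$, and the quasi-basis satisfies
$\sum_j(y_j\x Q)\delta m(x_j\x Q)=Q\x Q$. From $m=(\beta\x Q)(Q\x\delta)$,
$\delta=(Q\x m)(\kappa\x Q)$ and (\ref{S}) we get, summing over $j$,
\begin{align*}
S^{-1}(y_j)\bu(x_j*a)&=(\beta\x Q)\bigl(Q\x(y_j\x Q)\delta m(x_j\x a)\delta\bigr)=am,\\
S(x_j)\dm(y_j*a)&=\bigl(Q\x m(y_j\x a)\delta m(x_j\x Q)\bigr)(\kappa\x Q)=\delta a .
\end{align*}
So these coproducts satisfy (\ref{def}).
\end{rem}

\subsection{The converse construction}\label{inv}

Let $\cH=(\cH_L,\cH_R,S)$ be a Hopf algebroid with total ring $H$, base rings $L$
and $R$, and a two sided integral $i$ which is non-degenerate as a left integral.
In this subsection the unmarked structure maps are those of $\cH$. As the
coproducts are unital bimodule maps,
\begin{equation}\label{z}
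\gamma_L(z)=z\ot1\quad\mbox{and}\quad\gamma_R(z)=z\ot1\qquad
\mbox{for } z\in s_L(L)=t_R(R).
\end{equation}
Axioms ii) and iv) give, in $H\ot_RH$,
\begin{equation}\label{gal}
S(h\di)(h\dii)\ui\ot(h\dii)\uii=s_R\pi_R(h\ui)\ot h\uii=1\ot h .
\end{equation}
Consider the comonoid $(Q,\delta,\eps)=(H,\gamma_R,\pi_R)$ in $\cM_H$. The map
$\eta:R\to Q$, $r\mapsto is_R(r)$, is $H$-linear because $i$ is a right integral.
Put $\kappa=\delta\eta$, so that $\kappa(1)=i\ui\ot i\uii$.

\begin{prop}\label{reg}
There are morphisms $\beta:Q\ot Q\to R$ and finitely many $x_j,y_j:Q\to Q$ in
$\cM_H$ such that
\begin{equation}\label{hyp}
(Q\ot\beta)(\kappa\ot Q)=Q=(\beta\ot Q)(Q\ot\kappa),\qquad
\sum_j(y_j\ot Q)\delta x_j=Q\ot\eta .
\end{equation}
\end{prop}

\pr Let $\lambda={}_Ri^{-1}(1)$, and put
\[
\beta(h\ot k)=\lambda(hS(k\di))\ac k\dii .
\]
The left $R$-linearity of $\lambda$ means that $\lambda(hz)=\lambda(h)\ac z$ for
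$z\in t_R(R)=s_L(L)$. Together with axiom iii), this shows that the formula does
not depend on the representative of $\gamma_L(k)$. It is $R$-balanced in $(h,k)$ by
(\ref{z}) and axiom iii). It is $H$-linear: using (\ref{mult}) and (B), then axioms
ii) and iv), and then (\ref{tak}), we find for $g\in H$
\begin{align*}
\beta(hg\ui\ot kg\uii)
&=\lambda\bigl(hg\ui S((g\uii)\di)S(k\di)\bigr)\ac k\dii(g\uii)\dii\\
&=\lambda\bigl(h\,s_L\pi_L(g\di)\,S(k\di)\bigr)\ac k\dii g\dii\\
&=\lambda(hS(k\di))\ac k\dii\,s_L\pi_L(g\di)\,g\dii\ =\ \beta(h\ot k)\ac g .
\end{align*}

The $H$-linear map $(Q\ot\beta)(\kappa\ot Q):k\mapsto i\ui\cdot\beta(i\uii\ot k)$
sends $1$ to $i\ui\cdot\lambda(i\uii)=1$, so it is the identity. Any $h\in H$ is of
the form $i_R(\phi)$, and then
$\beta(h\ot k)=\phi(i\ui\cdot\beta(i\uii\ot k))=\phi(k)$. Hence
$\beta(h\ot i\ui)\cdot i\uii=i_R(\phi)=h$, which is the second equation of
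(\ref{hyp}).

Finally, let $y_j$ and $x_j$ be the left multiplications by $S(i\di)$ and $i\dii$,
where $j$ runs over the terms of a representative of $\gamma_L(i)$. Both sides of
the last equation of (\ref{hyp}) are $H$-linear, and by (\ref{gal}) both send $1$
to $1\ot i$. \qed

Let $\cM$ be a small full subcategory of $\cM_H$ containing $Q$ and $R$, and closed
under tensor products and finite direct sums. Proposition \ref{app} provides a D2
Frobenius 1-morphism $\io$ with $\io\x\ib=Q$ and with the given $\delta$, $\eps$ and
$\eta$, such that the 2-morphisms between powers of $Q$ are the $H$-linear maps.

\begin{theorem}\label{converse}
The Hopf algebroid $\cA$ of this $\io$ is strictly isomorphic to $\cH$, by an
isomorphism taking $\eta\eps$ to $i$.
\end{theorem}

\pr For every module $X$ in $\cM$, evaluation at $1$ is a bijection $[Q,X]\to X$.
For $X=Q$ it is a ring isomorphism $A\to H$, whose inverse takes $h$ to the left
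multiplication $\Lambda_h$. Since $\delta(1)=1\ot1$, we have
\[
(f\dm g)(1)=f(1)\ot g(1).
\]
So evaluation takes the base ring $([Q,R],\dm)$ of $\cA_R$ isomorphically to $R$,
and it takes $Q\dm f$ and $f\dm Q$ to $s_R(f(1))$ and $t_R(f(1))$. The last two
equations of (\ref{def}), evaluated at $1$, say that it preserves the right
coproduct and counit. We have obtained an isomorphism $\cA_R\to\cH_R$, and it
sends $\eta\eps$ to $\eta(1)=i$.

By (B) it remains to compare the antipodes. Let $i$ act on (\ref{gal}) from the
right. The left integral property and (\ref{z}) give
\[
i\ui\ot hi\uii=S(h\di)(h\dii i)\ui\ot(h\dii i)\uii
=S(h\di)\,s_L\pi_L(h\dii)\,i\ui\ot i\uii=S(h)i\ui\ot i\uii .
\]
As $1$ generates the module $R$, this means
$(Q\ot\Lambda_h)\kappa=(\Lambda_{S(h)}\ot Q)\kappa$. So by (\ref{S}) the antipode of
$\cA$ sends $\Lambda_h$ to $\Lambda_{S(h)}$. \qed

Theorems \ref{hopf}, \ref{integral}, \ref{duality} and \ref{converse} prove the
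statements i)--iii) of the Introduction.

\begin{rem}\label{either}\rm
By Theorems \ref{converse} and \ref{integral}, a two sided integral that is
non-degenerate as a left integral is non-degenerate as a right integral too. The
reverse implication follows by applying this to $(\cH_R^{op},\cH_L^{op},S^{-1})$,
which is a Hopf algebroid since $S$ is anti-multiplicative. So Theorem
\ref{converse} holds under either hypothesis.
\end{rem}

\section{Appendix: A 2-category of module functors}

Frobenius algebras are known to split into two sided adjunctions
\cite{Mu,St,La}. We prove the additive version needed above, starting from the
comonoid rather than from the monoid.

\begin{prop}\label{app}
Let $(Q,\delta,\eps)$ be a comonoid in a small additive monoidal category
$(\cM,\ot,I)$. Suppose that $\eta:I\to Q$, $\beta:Q\ot Q\to I$ and $x_j,y_j:Q\to Q$
satisfy {\rm(\ref{hyp})} with $\kappa=\delta\eta$. Then there is a D2 Frobenius
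1-morphism $\io$ in an additive 2-category, and a fully faithful, additive, strong
monoidal functor from $\cM$ to the category of 1-morphisms parallel to
$\io\x\ib$, which takes $Q,\delta,\eps,\eta$ to the data so named in Subsection
\ref{frob}.
\end{prop}

\pr Let $\cN$ be the category of left $Q$-comodules $(N,\rho_N:N\to Q\ot N)$ in
$\cM$. Tensoring on the right makes $\cM$ and $\cN$ additive right $\cM$-module
categories. Take them as the objects of a 2-category, with the additive module
functors as 1-morphisms and the module natural transformations as 2-morphisms.
It is additive, direct sums being formed pointwise. The monoidal functor
$X\mapsto X\ot-$, from $\cM$ to the module endofunctors of $\cM$, is fully faithful
because a module transformation $\theta$ satisfies $\theta_Z=\theta_I\ot Z$.

Let $\io:\cN\to\cM$ be the forgetful functor and $\ib=Q\ot-$ the cofree comodule
functor. Their usual adjunction has unit $\bar\eta_N=\rho_N$ and counit
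$\eps\ot-$. This gives two of the relations (\ref{rig}), and
$\io\x\bar\eta\x\ib=\delta\ot-$. For the other adjunction take the unit $\eta\ot-$
and the counit
\[
\bar\eps_N=(\beta\ot N)(Q\ot\rho_N):\ Q\ot N\to N .
\]
All four families are natural and compatible with tensoring on the right. We
have $(\beta\ot Q)(Q\ot\delta)=(Q\ot\beta)(\delta\ot Q)$, because the bijection
$f\mapsto(Q\ot f)(\kappa\ot Q)$ takes both sides to $\delta$, by (\ref{hyp}) and
$(Q\ot\delta)\kappa=(\delta\ot Q)\kappa$. Tensoring this equality with $N$ and
composing with $Q\ot\rho_N$ gives
\begin{equation}\label{colin}
\rho_N\bar\eps_N=(Q\ot\bar\eps_N)(\delta\ot N),
\end{equation}
so $\bar\eps_N$ is a comodule map. Applying $\eps$ to the first equation of
(\ref{hyp}) gives $\beta(\eta\ot Q)=\eps$. Hence
\[
\bar\eps_N(\eta\ot N)=(\eps\ot N)\rho_N=N,\qquad
\bar\eps_{Q\ot X}(Q\ot\eta\ot X)=(\beta\ot Q)(Q\ot\kappa)\ot X=Q\ot X .
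\]
These are the two remaining relations (\ref{rig}), so $\io$ is Frobenius.

The components $\bar\eps_N(x_j\ot N)$ and $(y_j\ot N)\rho_N$ define 2-morphisms
$p_j:\io\x\ib\x\io\to\io$ and $q_j:\io\to\io\x\ib\x\io$. By (\ref{colin}) and
(\ref{hyp}),
\[
\sum_j(q_jp_j)_N=\sum_j(Q\ot\bar\eps_N)\bigl((y_j\ot Q)\delta x_j\ot N\bigr)
=(Q\ot\bar\eps_N)(Q\ot\eta\ot N)=Q\ot N .
\]
So $\io$ is left D2, and therefore D2. \qed

\end{document}
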